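\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ND}{\mathcal{ND}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the level-line coupling of the Neumann and Dirichlet free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qian and Werner showed that a Gaussian free field with zero boundary conditions becomes one with free boundary conditions when the signs of the height gaps along its boundary-touching zero-level lines are resampled independently. We give a short proof. In a suitable coordinate and time, a single Brownian motion $W$ encodes both a level line (through $|W|$) and the new signs (through the sign of $W$). The relevant martingale is then a smooth function of $W$, even when the level line is on the boundary, so that one application of It\^o's formula suffices. A scaling argument at a boundary point completes the proof.
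\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The level lines of the two-dimensional Gaussian free field (GFF) are SLE$_4$-type curves across which the field jumps by $2\lambda$, where $\lambda=\sqrt{\pi/8}$ \cite{SS,Dub}. For the GFF with zero boundary conditions (the Dirichlet GFF), the zero-level lines that touch the boundary form a family of disjoint arcs, known as the arc loop ensemble or ALE \cite{ASW,AS}. These arcs cut the domain into cells whose heights alternate between $\lambda$ and $-\lambda$. Qian and Werner \cite[Theorem 1]{QW} discovered that if one keeps the arcs and the fluctuations inside the cells, but lets independent coins decide which arcs are upward steps and which are downward steps, then one obtains the GFF with free boundary conditions (the Neumann GFF). Discrete counterparts have since been studied for dimers \cite{BLQ,LRR}.

To our knowledge, the argument in \cite[Section 4]{QW} is so far the only proof. It first treats mixed boundary conditions, by following an SLE$_4(-1)$ curve. During each excursion of this curve, the conditional mean of the field is a martingale by results of Izyurov and Kyt\"ol\"a \cite{IK}. The excursions must then be pieced together, which takes separate arguments for the martingale property and for the quadratic variation on the fractal set of boundary-hitting times. After iterating, the Dirichlet part of the boundary is shrunk to a point. For this, a family of fields with varying boundary conditions is coupled, by means of Brownian loop-soups and excursions, in such a way that their level lines stabilize. Two observations allow us to dispense with both the piecing together and this coupling:

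\medbreak
{\em (1) One Brownian motion produces the curve and the coins.} After a square-root map and a time change, SLE$_4(-1)$ becomes the flow $\partial_s p=-p/(p^2+W_s^2)$, where $W$ is a standard Brownian motion. If the signs of the excursions of $W$ are used as the coins, the mean height is a multiple of $\arg(p+iW_s)-\arg(p-iW_s)$. This is smooth in $W_s$, so the boundary-hitting times, which are the zeros of $W$, need no special treatment.

\medbreak
{\em (2) The ALE does not have to be approximated.} By scale invariance, the test function may be concentrated near a boundary point that the first level line misses. Seen from there, the mixed Green's function is the Neumann one, up to a constant.

\medbreak
Several ingredients come from earlier work. We keep from \cite{QW} the exploration in SLE$_4(-1)$ layers and the choice of the mean height function. Matching its quadratic variation with the decrease of a Green's function is the method of \cite{SS,Dub,ShQZ}. Away from the zeros of $W$, our two differential identities are those of \cite{IK} (see also \cite{Kang}) in another coordinate; we derive them directly. The flow in (1), with a deterministic driving function, is Takebe's quadrant Loewner equation \cite{Tak}, and the time change is a classical one for Bessel processes \cite[Chapter XI]{RY}. Reading coins from excursion signs is familiar from SLE$_4(-2)$ and CLE$_4$ \cite{Sh,ASW}, an analogy already drawn in \cite{QW}. No result of \cite{QW}, and no result on fields with a free boundary, is used in the proof.

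Section \ref{S2} collects the facts about the Dirichlet GFF that we need. In Section \ref{S3} we state the theorem and rewrite it as an identity for the ALE alone. This identity is proved in Section \ref{S4}, and Section \ref{S5} contains two remarks.

\section{Background: The ALE and its exploration}\label{S2}

All the objects in this paper are conformally invariant, so we work in the upper half-plane $\HH$. The Dirichlet Green's function $G_O$ of an open set $O$ is normalized by $G_O(z,w)\sim-(2\pi)^{-1}\log|z-w|$ as $w\to z$, and is set to $0$ unless $z$ and $w$ lie in the same component of $O$. For a kernel $G$ we write
$$G[f]=\iint f(z)f(w)G(z,w)\,dz\,dw .$$
The Dirichlet GFF in $O$ is the centered Gaussian field with covariance kernel $G_O$. The mirror image of a set $K$ in the real axis is denoted by $K^*$.

A {\em pocket} is a Jordan domain $P\subset\HH$ together with an open interval $I\subset\partial P\cap\R$, $I\neq\R$, called its {\em floor}. The rest of $\partial P$ is its {\em roof}. The Green's function of $P$ with Neumann conditions on the floor and Dirichlet conditions on the roof is
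$$G^{\ND}_P(z,w)=G_{\hat P}(z,w)+G_{\hat P}(z,\bar w)\quad(z,w\in P),\qquad\text{where }\hat P=P\cup I\cup P^* .$$
By Schwarz reflection, it is invariant under conformal and anticonformal maps between pockets that send floor onto floor. The {\em standard pocket} is $\HH$ with floor $(0,\infty)$.

We use the following known facts.

\medbreak
(a) {\em SLE$_4(-1)$} (see \cite[Section 2]{MS} and \cite[Theorem 1.1.3 and Section 2]{WW}). This is the Loewner chain $\partial_tg_t=2/(g_t-U_t)$, where, for a standard Brownian motion $B$,
\begin{equation}\label{sle}
U_t=2B_t+\int_0^t\frac{du}{V_u-U_u},\qquad V_t=\int_0^t\frac{2\,du}{V_u-U_u},\qquad V_t\ge U_t .
\end{equation}
These conditions determine its law. It is generated by a simple curve $\eta$ from $0$ to $\infty$, which has zero area and does not return to $(-\infty,0]$. The map $g_t$ sends the tip to $U_t$, and the part of $\R$ to the right of $\eta[0,t]\cap\R$ to $(V_t,\infty)$. The excursions of $\eta$ away from $\R$ correspond to those of $V-U$ away from $0$.

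The curve splits the standard pocket into one component $O$ on its left and a family of pockets $P_k$ on its right, the roof of each $P_k$ being one excursion. To {\em cut} a general pocket means to take the image of this picture under a conformal or anticonformal map that sends floor onto floor.

\medbreak
(b) {\em The ALE} (see \cite[Proposition 2 and Section 6]{ASW} and \cite[Section 3]{AS}). The ALE $A$ of a Dirichlet GFF $\Gamma$ in $\HH$ is a measurable function of $\Gamma$. Its law is invariant under the conformal automorphisms of $\HH$. It has zero area, and is a countable union of disjoint arcs, each joining two boundary points. The components $O_j$ of $\HH\setminus A$ are called cells, and
$$\Gamma=\sum_j(\Gamma_j+\lambda\eps_j1_{O_j}).$$
Here the labels $\eps_j\in\{-1,1\}$ are opposite in cells that share an arc. Given $A$ and the labels, the $\Gamma_j$ are independent Dirichlet GFFs in the $O_j$.

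\medbreak
(c) {\em Local finiteness.} Almost surely, every compact subset of $\HH$ meets only finitely many arcs. (In the disc, only finitely many cells have diameter larger than any given $\delta>0$ by \cite[Proposition 3.15]{AS}, and an arc is determined by the two cells that it borders.)

\medbreak
(d) {\em The exploration} (see \cite[Section 6]{ASW} or \cite[Section 3.2.1]{AS}; the laws of the curves are given by \cite[Theorem 1.1.1]{WW}). The ALE is constructed in generations. Generation $0$ is the zero-level line $\eta^0$ from $0$ to $\infty$. It is an SLE$_4(-1;-1)$, a simple curve that touches both half-lines. The components of $\HH\setminus\eta^0$ are the pockets of generation $0$, with their roofs on $\eta^0$. Given the curves of generations at most $n$, the pockets of generation $n$ are cut independently as in (a). Each of them yields a curve, a cell and a family of pockets, all of generation $n+1$. The arcs of $A$ are the excursions away from $\R$ of all these curves, and the cells of $A$ are the cells so obtained.

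\medbreak
(e) {\em Almost surely, $1\notin\eta^0$.} This is standard (compare \cite[Section 7.3]{MS}), and can be seen as follows. The level line from $0$ to $1$ agrees with $\eta^0$ until it separates $1$ from $\infty$ \cite[Theorem 1.1.7]{WW}. Being an SLE$_4(-1;-1)$, it touches the boundary on both sides arbitrarily close to its target, by scale invariance. So it separates $1$ from $\infty$ before reaching $1$. The same is then true of $\eta^0$, which cannot visit $1$ afterwards.

\section{The coupling: Statement and reduction to the arcs}\label{S3}

Call $f$ a {\em test function} if it is real, continuous, compactly supported in $\HH$, and $\int f=0$. A realization of the Neumann GFF is a random linear functional whose restriction to test functions is a centered Gaussian process with covariance kernel
$$G^{\NN}(z,w)=-\frac1{2\pi}\big(\log|z-w|+\log|z-\bar w|\big).$$

Each arc $\gamma$ of $A$ has two {\em sides}, the components of $\HH\setminus\gamma$. Let $S_\gamma$ be the side that does not contain the base point $i$, and let $\eps$ be the label of the cell that contains $i$. Given $\Gamma$, toss independent fair coins $\xi_\gamma\in\{-1,1\}$, one for each arc, and define new labels
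$$\ell_j=\eps+2\sum_{\gamma\,:\,O_j\subset S_\gamma}\xi_\gamma .$$
The sum is finite by (c). Thus $(\ell_j)$ is a random walk with steps $\pm2$, indexed by the tree of cells.

\begin{theorem}[Qian and Werner \cite{QW}]\label{main}
The field $\Lambda=\sum_j(\Gamma_j+\lambda\ell_j1_{O_j})$ is a realization of the Neumann GFF.
\end{theorem}

The statement in any simply connected domain other than $\C$, with any base point, follows by a conformal map.

For a test function $f$, put
$$c_\gamma(f)=\cos\Big(2\lambda\int_{S_\gamma}f\Big).$$
Since $\int f=0$, we may use either side of $\gamma$ in this formula. Also, $c_\gamma(f)=1$ if one side of $\gamma$ contains the support of $f$, which by (c) is the case for all but finitely many arcs. Now $\Lambda(f)=\sum_j\Gamma_j(f1_{O_j})+2\lambda\sum_\gamma\xi_\gamma\int_{S_\gamma}f$, and the terms are independent given $A$. Hence
$$E\big[e^{i\Lambda(f)}\,\big|\,A\big]=Z(f):=\prod_\gamma c_\gamma(f)\prod_je^{-G_{O_j}[f]/2}.$$
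As $\Lambda$ is linear, Theorem \ref{main} is equivalent to the statement that, for every test function $f$,
\begin{equation}\label{goal}
E[Z(f)]=e^{-G^{\NN}[f]/2}.
\end{equation}

\section{Proof of the coupling}\label{S4}

The main step is an identity for a single curve.

\begin{proposition}\label{onecut}
Cut a pocket $P$ into a cell $O$ and pockets $P_k$. For every real $f\in L^1(P)$ with $G^{\ND}_P[\,|f|\,]<\infty$,
\begin{equation}\label{cut}
E\Big[e^{-G_O[f]/2}\prod_k\Big(\cos\Big(2\lambda\int_{P_k}f\Big)\,e^{-G^{\ND}_{P_k}[f]/2}\Big)\Big]=e^{-G^{\ND}_P[f]/2}.
\end{equation}
\end{proposition}

The hypotheses and the conclusion are preserved when $f(z)\,dz$ is transported by a conformal or anticonformal map. So we may assume that $P$ is the standard pocket.

\subsection{One Brownian motion}

Let $W$ be a standard Brownian motion started at $0$. The function $t(s)=\int_0^sW_u^2\,du$ is almost surely a homeomorphism of $[0,\infty)$. Define
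$$V_{t(s)}=2s,\qquad U_{t(s)}=2s-W_s^2,\qquad B_{t(s)}=-\int_0^sW_u\,dW_u .$$
By the Dambis--Dubins--Schwarz theorem, $B$ is a Brownian motion. Since $V-U=W^2$ and $dt=W^2ds$, we have $\int_0^{t(s)}du/(V_u-U_u)=s$, and \eqref{sle} reduces to $W_s^2=s+2\int_0^sW_u\,dW_u$. So $U$ drives an SLE$_4(-1)$ curve $\eta$, which we parametrize by $s$ from now on.

The curve is a function of $|W|$, and its excursion intervals are those of $W$. Let $\xi_k$ be the sign of $W$ while $\eta$ traces the roof of $P_k$. Given $|W|$, the $\xi_k$ are independent fair signs \cite[Chapter XII]{RY}.

For $s\in[0,\infty]$, let $K_s$ be the union of $(-\infty,0]$ and of the curve up to time $s$, and let $\Omega_s=\C\setminus(K_s\cup K_s^*)$. Let $\beta$ be an independent planar Brownian motion reflected on $\R$, and let $\sigma_s$ be the time at which it hits $K_s$. Set $b_s=2\lambda\xi_k$ if at time $\sigma_s$ it hits the $k$-th excursion of $\eta$ from the right, and $b_s=0$ if it hits no excursion from the right. For $z,w\in\HH\setminus\eta$, define
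\begin{align*}
h_s(z)&=E_z[b_s],\\
G_s(z,w)&=G_{\Omega_s}(z,w)+G_{\Omega_s}(z,\bar w)=G_0(z,w)-E_z[G_0(\beta_{\sigma_s},w)],
\end{align*}
where $E_z$ averages only over $\beta$, started at $z$, and the last equality is the strong Markov property. Then $|h_s|\le2\lambda$, the kernels $G_s$ decrease with $s$, and
\begin{equation}\label{ends}
h_0=0,\qquad G_0=G_P^{\ND},\qquad h_\infty=2\lambda\sum_k\xi_k1_{P_k},\qquad G_\infty=G_O+\sum_kG^{\ND}_{P_k}.
\end{equation}

\begin{lemma}\label{mart}
For almost every $(z,w)$, the processes $h_s(z)$ and $h_s(z)h_s(w)+G_s(z,w)$ are bounded martingales in the filtration of $W$, and are continuous on $[0,\infty]$.
\end{lemma}

\begin{proof}
Since $\eta$ has zero area, we may assume that $z\ne w$ and that almost surely neither point is on $\eta$. Let $T_z$ be the time at which $z$ is enclosed in a pocket, with $T_z=\infty$ if $z\in O$.

The map $\phi_s=\sqrt{g_{t(s)}-2s}$ sends the unbounded component of $\HH\setminus K_s$ onto the first quadrant. It sends the part of $\R$ to the right of $K_s\cap\R$ onto $(0,\infty)$, and the right-hand boundary of the current excursion onto the segment from $0$ to $i|W_s|$. By reflection, it extends to a conformal map from the unbounded component of $\Omega_s$ onto the right half-plane. Write $p=\phi_s(z)$ and $q=\phi_s(w)$. The formulas for harmonic measure and for the Green's function in the right half-plane give, for $s<T_z$ and $s<T_z\wedge T_w$ respectively,
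$$h_s(z)=\frac{2\lambda}{\pi}\im\big(\log(p+iW_s)-\log(p-iW_s)\big),\qquad
G_s(z,w)=\frac1{2\pi}\log\Big|\frac{p+q}{p-q}\cdot\frac{p+\bar q}{p-\bar q}\Big| .$$
Note that the first formula has the correct sign on every excursion, and holds also when $W_s=0$.

Loewner's equation reads $\partial_s(p^2)=2W_s^2/(p^2+W_s^2)-2$, that is,
$$\partial_sp=-v(p),\qquad\text{where}\quad v(p)=\frac{p}{p^2+W_s^2}=\frac12\Big(\frac1{p+iW_s}+\frac1{p-iW_s}\Big).$$
The points $p\pm iW_s$ stay in the open right half-plane, so It\^o's formula applies on all of $[0,T_z)$:
\begin{equation}\label{ito}
d\log(p\pm iW_s)=\frac{\pm i\,dW_s-v(p)\,ds}{p\pm iW_s}+\frac{ds}{2(p\pm iW_s)^2}
=\frac{\pm i\,dW_s}{p\pm iW_s}-\frac{ds}{2(p^2+W_s^2)} .
\end{equation}
The two drifts are equal. Since $4\lambda/\pi=\sqrt{2/\pi}$, we get
\begin{equation}\label{dh}
dh_s(z)=\sqrt{2/\pi}\,\re v(p)\,dW_s .
\end{equation}
Next, the identity
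$$\frac{v(p)\pm v(q)}{p\pm q}=\frac{W_s^2\pm pq}{(p^2+W_s^2)(q^2+W_s^2)}$$
shows that $\partial_s\log\frac{p+q}{p-q}=-2v(p)v(q)$. The same holds with $\bar q$ in place of $q$. Adding the real parts, we get
\begin{equation}\label{dG}
dG_s(z,w)=-\frac2\pi\,\re v(p)\,\re v(q)\,ds=-d\langle h(z),h(w)\rangle_s\qquad(s<T_z\wedge T_w).
\end{equation}

It remains to pass the time $T=T_z$. The component of $z$ in $\Omega_s$ does not change after $T$, so $h_s(z)$ and $G_s(z,w)$ are constant on $[T,\infty]$. They are also left-continuous at $T$, whether $T$ is finite or not. Indeed, $\beta$ does not hit points, so $\beta_{\sigma_T}$ almost surely belongs to $K_s$ for some $s<T$. Thus $\sigma_s=\sigma_T$ and $b_s=b_T$ for all $s$ close enough to $T$. As $G_0(\cdot,w)$ is bounded on $K_\infty$, bounded convergence applies to both expectations. The same holds with $z$ and $w$ exchanged.

So $h_s(z)$ is bounded and continuous on $[0,\infty]$, is a local martingale before $T_z$ by \eqref{dh}, and is constant afterwards. It is therefore a martingale. Moreover, $\langle h(z),h(w)\rangle_s=G_0(z,w)-G_s(z,w)$ for all $s$: this holds up to $T_z\wedge T_w$ by \eqref{dG} and continuity, and both sides are constant afterwards. Hence $h_s(z)h_s(w)+G_s(z,w)$ is a continuous local martingale, and it is bounded by $4\lambda^2+G_0(z,w)$.
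\end{proof}

\begin{proof}[Proof of Proposition \ref{onecut}]
Let $M_s=\int fh_s$. By Lemma \ref{mart}, Fubini's theorem and dominated convergence, $M_s$ and $M_s^2+G_s[f]$ are bounded martingales, continuous on $[0,\infty]$. The process $G_s[f]$ has finite variation because $G_s$ decreases, so $\langle M\rangle_s=G_0[f]-G_s[f]$. It follows that $\exp(iM_s-G_s[f]/2)$ is a bounded martingale, and therefore
$$E\big[e^{iM_\infty}e^{-G_\infty[f]/2}\big]=e^{-G_0[f]/2}.$$
Insert \eqref{ends} and average over the signs $\xi_k$ given $|W|$. This gives \eqref{cut}.
\end{proof}

\subsection{Iterating and zooming in}

We return to the ALE and prove \eqref{goal}. Fix a test function $f$. In the exploration (d), let
$$Z_n(f)=\prod_{\gamma}c_\gamma(f)\ \prod_{O}e^{-G_O[f]/2}\ \prod_{P}e^{-G^{\ND}_P[f]/2},$$
where $\gamma$ and $O$ range over the arcs and cells of generation at most $n$, and $P$ over the pockets of generation $n$. Green's functions are non-negative definite, so $|Z_n(f)|\le1$. By (c), only finitely many factors differ from $1$.

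Each pocket of generation at least $1$ is a side of the arc that forms its roof. So $Z_{n+1}(f)$ is obtained from $Z_n(f)$ by replacing each factor $e^{-G_P^{\ND}[f]/2}$ with the random variable on the left of \eqref{cut}. Proposition \ref{onecut} applies to $f1_P$, since $f$ is bounded with compact support. As the pockets are cut independently, $(Z_n(f))_{n\ge0}$ is a martingale.

This martingale is eventually equal to $Z(f)$. To see this, take a connected compact set $C\subset\HH$ that contains the support of $f$ and a point of $\eta^0$. By (c), for all large $n$ no arc of generation $n$ meets $C$. A pocket of such a generation cannot contain $C$, because it is disjoint from $\eta^0$, and so it is disjoint from $C$. These pockets, and all later arcs and cells, then contribute factors equal to $1$. By bounded convergence,
\begin{equation}\label{Z0}
E[Z(f)]=E[Z_0(f)] .
\end{equation}

Now let $f_r(z)=r^{-2}f((z-1)/r)$ for $r>0$. The law of $A$ is invariant under $z\mapsto1+rz$, so \eqref{Z0}, applied to $f_r$, gives
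\begin{equation}\label{scale}
E[Z(f)]=E[Z(f_r)]=E[Z_0(f_r)]\qquad\text{for every }r>0 .
\end{equation}
By (e), some half-disc centered at $1$ is contained in a pocket $P$ of generation $0$ that has $1$ on its floor. Once $r$ is so small that this half-disc contains the support of $f_r$, we have $Z_0(f_r)=e^{-G^{\ND}_P[f_r]/2}$. The function $k(z,w)=G_{\hat P}(z,w)+(2\pi)^{-1}\log|z-w|$ is continuous near $(1,1)$. Hence, as $r\to0$, uniformly for $z\ne w$ in the support of $f$,
$$G^{\ND}_P(1+rz,1+rw)=G^{\NN}(z,w)-\frac1\pi\log r+2k(1,1)+o(1).$$
The constants disappear on integration because $\int f=0$. So $Z_0(f_r)\to e^{-G^{\NN}[f]/2}$ almost surely, and bounded convergence in \eqref{scale} yields \eqref{goal}. This proves Theorem \ref{main}.\qed

\section{Further remarks}\label{S5}

\begin{enumerate}
\item Formula \eqref{ito} also shows why one curve serves both fields. Since $d\log p=-ds/(p^2+W_s^2)$, the process
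$$-\frac{2\lambda}\pi\im\big(\log(p+iW_s)+\log(p-iW_s)-\log p\big)$$
is a local martingale as well. Its boundary values are $0$ on the floor, $\lambda$ on the right of the current excursion and $-\lambda$ elsewhere, so it is the usual martingale of the Dirichlet coupling. It is even in $W$ and does not see the coins, whereas $h_s$ is odd in $W$.

\item If the iteration is started from a pocket $P$ instead of from $\eta^0$, the same martingale gives the mixed version of the coupling \cite[Proposition 4]{QW}. Give height $0$ to the first cell, let the height jump by independent amounts $\pm2\lambda$ across the arcs, and add independent Dirichlet GFFs in the cells. The resulting field is the centered Gaussian field with covariance $G_P^{\ND}$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS}
J. Aru and A. Sep\'ulveda.
Two-valued local sets of the 2D continuum Gaussian free field: connectivity, labels, and induced metrics.
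{\em Electron. J. Probab.} 23, paper 61, 2018.

\bibitem{ASW}
J. Aru, A. Sep\'ulveda, and W. Werner.
On bounded-type thin local sets of the two-dimensional Gaussian free field.
{\em J. Inst. Math. Jussieu} 18: 591--618, 2019.

\bibitem{BLQ}
N. Berestycki, M. Lis, and W. Qian.
Free boundary dimers: random walk representation and scaling limit.
arXiv:2102.12873.

\bibitem{Dub}
J. Dub\'edat.
SLE and the free field: partition functions and couplings.
{\em J. Amer. Math. Soc.} 22: 995--1054, 2009.

\bibitem{IK}
K. Izyurov and K. Kyt\"ol\"a.
Hadamard's formula and couplings of SLEs with free field.
{\em Probab. Theory Related Fields} 155: 35--69, 2013.

\bibitem{Kang}
N.-G. Kang.
Conformal field theory of dipolar SLE(4) with mixed boundary condition.
arXiv:1306.6705.

\bibitem{LRR}
M. Lis, L. Rey, and K. Ryan.
Conformally invariant boundary arcs in double dimers.
arXiv:2409.18015.

\bibitem{MS}
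J. Miller and S. Sheffield.
Imaginary geometry I: interacting SLEs.
{\em Probab. Theory Related Fields} 164: 553--705, 2016.

\bibitem{QW}
W. Qian and W. Werner.
Coupling the Gaussian free fields with free and with zero boundary conditions via common level lines.
{\em Comm. Math. Phys.} 361: 53--80, 2018. arXiv:1703.04350.

\bibitem{RY}
D. Revuz and M. Yor.
{\em Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\bibitem{SS}
O. Schramm and S. Sheffield.
A contour line of the continuum Gaussian free field.
{\em Probab. Theory Related Fields} 157: 47--80, 2013.

\bibitem{Sh}
S. Sheffield.
Exploration trees and conformal loop ensembles.
{\em Duke Math. J.} 147: 79--129, 2009.

\bibitem{ShQZ}
S. Sheffield.
Conformal weldings of random surfaces: SLE and the quantum gravity zipper.
{\em Ann. Probab.} 44: 3474--3545, 2016.

\bibitem{Tak}
T. Takebe.
Dispersionless BKP hierarchy and quadrant L\"owner equation.
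{\em SIGMA} 10, paper 023, 2014.

\bibitem{WW}
M. Wang and H. Wu.
Level lines of Gaussian free field I: zero-boundary GFF.
{\em Stochastic Process. Appl.} 127: 1045--1124, 2017. Numbering as in arXiv:1412.3839.

\end{thebibliography}

\end{document}
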